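\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CO{\mathbb{C}}
\newcommand\RE{\mathbb{R}}
\newcommand\ZA{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\B{\mathbb{B}}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cR{\mathcal R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
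\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Twisted analytic torsion in all dimensions]
{Twisted analytic torsion in all dimensions and on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Mathai-Wu analytic torsion of a twisted de Rham complex, and
more generally of a flat superconnection, on an arbitrary compact Riemannian
manifold.
The dimension may be even, there may be a boundary, and neither orientability
nor unimodularity is assumed.
The torsion is the Ray-Singer torsion of an ordinary flat bundle times the
exponential of a local term, which we give as a finite sum of heat
coefficients.
This yields a Bismut-Zhang theorem for flat superconnections, extending
Mickler's Cheeger-M\"uller theorem for closed oriented manifolds of odd
dimension.
For a $3$-form flux $H$ we find the local term in closed form: the flux
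replaces the Levi-Civita connection, in the formulas of Bismut-Zhang and
Br\"uning-Ma, by the metric connection with torsion $-H$.
No formula of this type holds for general fluxes: on tori of every even
dimension at least $6$, the torsion with trivial coefficients can depend on
the metric and on the representative of the flux class.
\end{abstract}

\maketitle

\section*{Introduction}

The analytic torsion $\tau(X,\E)$ of a flat vector bundle $\E$ on a compact
Riemannian manifold $X$ was introduced by Ray and Singer \cite{RS}.
For closed $X$ and unitary $\E$, Cheeger \cite{C} and M\"uller \cite{M78}
identified it with the Reidemeister torsion, and M\"uller \cite{M93} later
treated unimodular bundles.
In general the analytic and combinatorial torsions differ by local terms.
These were found by Bismut and Zhang \cite{BZ} for closed manifolds and by
Br\"uning and Ma \cite{BM1,BM2} for manifolds with boundary.

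Mathai and Wu \cite{MW1} defined a torsion $\tau(X,\E,H)$ for the
$\ZA_2$-graded complex with differential $\nabla^\E+H\wedge\cdot\,$, where the
flux $H$ is a closed form of odd degree, and then \cite{MW2} a torsion
$\tau(X,\F,\A)$ for any flat superconnection $\A$ on a graded bundle $\F$.
For closed oriented $X$ of odd dimension, they proved that $\tau(X,\E,H)$ is
independent of the metrics and of the representative of $[H]$.
When $H$ has top degree and $\E$ is unitary, they showed that
$\tau(X,\E,H)=\kappa(\tau(X,\E))$, where $\kappa$ is the isomorphism of
determinant lines given by the spectral sequence, and they deduced a
Cheeger-M\"uller theorem.
Mickler extended this identity to fluxes of degree at least $3$ with trivial
coefficients \cite{Mi1}, and recently to all flat superconnections \cite{Mi2},
with $\E$ the cohomology bundle of the degree zero part $v$ of $\A$.
This proved the Cheeger-M\"uller theorem proposed by Arias Abad and Sch\"atz
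\cite{AS}.
All these comparison theorems require $X$ to be closed and odd-dimensional,
so that the relevant heat traces have no constant term.

Here we remove both restrictions.
Let $X$ be any compact manifold, with absolute conditions on its boundary.
We show that the torsion is still well defined, and that
(Theorem~\ref{thm:main})
\[
\log\frac{\tau(X,\F,\A)}{\kappa(\tau(X,\E))}
=\mu_g(\log\tau(v))-\sum_{j\ge1}\frac{w_j}{2j}.
\]
Here $\mu_g$ is the Gauss-Bonnet-Chern measure and $\tau(v)$ is the pointwise
torsion of $(\F,v)$.
The $w_j$ are finitely many integrals of local densities: the constant term in
the heat supertrace of $\sum_pr^{p-1}\A_{[p]}$, weighted by the form degree,
turns out to be a polynomial $\sum_{j\ge0}w_jr^{2j}$.
On a closed odd-dimensional manifold the right-hand side vanishes, and we
recover \cite[Theorem B]{Mi2}.

For a real closed $3$-form $H$ we evaluate the sum.
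If $\nabla^H$ is the metric connection on $TX$ with torsion $-H$, then
(Theorem~\ref{thm:three})
\[
\log\frac{\tau(X,\E,H)}{\kappa(\tau(X,\E))}
=-\frac12\CS_H(\theta)+\rk\E\int_{\partial X}\big(b(\nabla^H)-b(\nabla^g)\big).
\]
The first term pairs the Kamber-Tondeur form $\theta$ of $\E$ with the
transgression of the Euler form from $\nabla^g$ to $\nabla^H$, and $b$ is, up
to normalization, the boundary form of Br\"uning and Ma.
Thus for $3$-form fluxes and unimodular metrics, the independence of the
Riemannian metric and of the flux representative, as well as the
Cheeger-M\"uller theorem, hold on closed manifolds of every dimension.
On a $3$-manifold with boundary the right-hand side is
$\frac{\rk\E}{64\pi}\int_{\partial X}|H|^2$.
One might hope that on closed manifolds the local term always vanishes for
unitary $\E$.
This is true in dimension at most $4$, and we disprove it in every even
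dimension at least $6$ (Theorem~\ref{thm:sharp}).
For general fluxes we have no simpler expression than the sum of heat
coefficients.

We proceed as follows.
Notation and a normal form for flat superconnections are given in \S1.
The torsion on manifolds with boundary is constructed in \S2.
The main tool, a cancellation lemma for interior and boundary heat coefficients
in which the scaling parameter has degree $-1$, is proved in \S3.
It is used in \S4 to control the large volume limit of the torsion and to prove
the comparison theorem.
The closed formula for $3$-form fluxes and the counterexamples occupy \S5.

Several ingredients come from earlier work.
The plan of splitting off a contractible summand, and of treating the rest by
rescaling and a finite-dimensional model, is Mickler's \cite{Mi1,Mi2}, and
builds on \cite{Fa,Fo,AC}.
His arguments for gauge invariance and for discarding the contractible summand
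use the odd dimension; we replace them by Lemmas~\ref{lem:inf-var} and
\ref{lem:cone}.
The counting of Clifford degrees goes back to Patodi and Getzler (see
\cite{BGV}), and the local Gauss-Bonnet theorem with boundary to Gilkey
\cite{G1}.
The Lichnerowicz formula and the interior local index theorem with a closed
$3$-form are due to Bismut \cite{Bi}; for their relation to the twisted de Rham
complex see \cite{Fe}.
When $H=0$, our boundary calculation reproduces that of \cite{BM1}.

\section{Flat superconnections and their cohomology}

This section fixes conventions and recalls the algebraic facts that we need.

\subsection{Clifford operators and superconnections}
Let $(X,g)$ be a compact connected Riemannian manifold of dimension $n\ge1$,
with Levi-Civita connection $\nabla^g$ and boundary $Y$, possibly empty.
Forms to be integrated are twisted by the orientation bundle.
We use local orthonormal frames $e_1,\dots,e_n$ in which $e_n=\nu$ is the
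inward normal along $Y$.
Repeated frame indices are summed, and $a,b$ run from $1$ to $n-1$.
Let $\eps_i$ and $\iota_i$ be exterior and interior multiplication by $e_i$,
and put
\[
c_i=\eps_i-\iota_i,\qquad\hat c_i=\eps_i+\iota_i,\qquad N=\tfrac12c_i\hat c_i.
\]
Thus $N$ acts on $p$-forms by $p-n/2$.
The monomials $c_I\hat c_J$ form a basis of $\End(\Lambda T^*X)$.
Only the top one has non-zero supertrace, and
\begin{equation}\label{top}
\str(c_1\hat c_1\cdots c_n\hat c_n)=(-2)^n.
\end{equation}

Let $\F=\F^{\bar0}\oplus\F^{\bar1}$ be a complex vector bundle with a Hermitian
metric $h$ for which the summands are orthogonal.
Tensor products and commutators are graded.
A superconnection is an odd operator $\A=\sum_{p\ge0}\A_{[p]}$ on
$\Omega^\bullet(X,\F)$, where $\A_{[1]}$ is a connection and
$\A_{[p]}\in\Omega^p(X,\End\F)$ for $p\ne1$.
Its rescalings are
\[
\A_r=\sum_pr^{p-1}\A_{[p]},\qquad\text{so that}\quad
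r^N\A\,r^{-N}=r\A_r\quad(r>0).
\]
If $\A^2=0$, we call $\A$ flat and write $H^\bullet(X,\F,\A)$ for its
cohomology.
The twisted de Rham complex is the case where $\F=\F^{\bar0}=\E$ is flat and
$\A=\nabla^\E+H\wedge\cdot\,$.
Fluxes are taken to be real and without a $1$-form component, which could be
absorbed into $\nabla^\E$.
By a \emph{gauge transformation} we mean an even element of
$1+\Omega^{>0}(X,\End\F)$.

\subsection{The spectral sequence and a normal form}\label{sect:normal}
Let $\A$ be flat and $v=\A_{[0]}$.
Then $v^2=0$, and $v$ is parallel for $\A_{[1]}$, hence of constant rank.
The graded bundle $\E=\ker v/\im v$ inherits a flat connection $\nabla^\E$.
It also inherits a metric from the orthogonal decomposition
\[
\F=\E\oplus\cC,\qquad\E\cong\ker v\cap\ker v^\dagger,\qquad
\cC=\im v\oplus\im v^\dagger.
\]
The pointwise torsion of $v$ is the smooth positive function
\[
\tau(v)=\det{}'(v^\dagger v|_{\F^{\bar0}})^{1/2}\,
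\det{}'(v^\dagger v|_{\F^{\bar1}})^{-1/2}.
\]

The filtration by form degree gives a spectral sequence with
$E_1=\Omega^\bullet(X,\E)$ and $E_2=H^\bullet(X,\E)$.
The Knudsen-Mumford isomorphisms of the pages from $E_2$ on compose to
\[
\kappa\colon\det H^\bullet(X,\E)\to\det H^\bullet(X,\F,\A).
\]
Elements of determinant lines are considered up to a phase, so the quotient of
two non-zero ones is a positive number.
The map $\kappa$ is natural for filtered chain maps that are isomorphisms on
$E_2$; in particular it is compatible with gauge transformations.
For a finite-dimensional filtered complex, the composite over all pages is the
Knudsen-Mumford isomorphism of the complex itself \cite[Proposition A.7]{AS}.

Call $h$ \emph{adapted} if $[v,v^\dagger]=1$ on $\cC$; then $\tau(v)=1$.
Any metric becomes adapted after a change on the summand $\im v$ alone, which
makes $v\colon\im v^\dagger\to\im v$ an isometry.
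Given an adapted metric, choose a graded unitary connection on $\im v^\dagger$
and transport it to $\im v$.
The resulting connection $\nabla^\cC$ commutes with $v$ and $v^\dagger$.
Put
\begin{equation}\label{cone}
\B=\nabla^\cC-(\nabla^\cC)^2v^\dagger.
\end{equation}
By the Bianchi identity, $v+\B$ is a flat superconnection on $\cC$.
The following normal form is in \cite[\S3]{Mi2}; we include a proof.

\begin{lemma}\label{lem:normal}
If $h$ is adapted, there is a gauge transformation $G$ with
$G\A G^{-1}=\A^\E\oplus(v+\B)$, where $\A^\E$ is a flat superconnection on $\E$
with $\A^\E_{[0]}=0$ and $\A^\E_{[1]}=\nabla^\E$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\E$, and put $\A'=P\A P\oplus(v+\B)$ and
$\gamma=\A-\A'$.
The form $\gamma$ has positive degree and takes values in
$\Hom(\cC,\F)\oplus\Hom(\E,\cC)$.
This bundle is acyclic under $[v,\cdot\,]$, because $(\cC,v)$ is acyclic.
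Let $\gamma_p$ be the lowest component of $\gamma$.
Since $\A'^2$ takes values in $\End\E$, the degree $p$ part of
$\A'^2+[\A',\gamma]+\gamma^2=0$ gives $[v,\gamma_p]=0$.
Hence $\gamma_p=[v,\beta]$ with $\beta\in\Omega^p(X,\End\F)$ even.
Conjugation by $1+\beta$ changes $\A$ by $-\gamma_p$ and terms of degree greater
than $p$, so it raises the lowest degree of $\gamma$.
After at most $n$ steps, $\gamma=0$.
Finally, gauge transformations induce the identity on $E_1$, so
$\A^\E_{[1]}=\nabla^\E$.
\end{proof}

\section{Analytic torsion on manifolds with boundary}

On closed manifolds, the torsion is defined in \cite{MW1,MW2} using the
vanishing of the residue of a pseudodifferential projection.
We give an argument that needs only heat kernels and allows a boundary.

\subsection{Laplacians and their heat traces}\label{sect:heat}
Consider an even operator $L=-\tr\nabla^2+V$ of Laplace type, with mixed
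boundary conditions
\begin{equation}\label{mixed}
\Pi_-\omega=0,\qquad\Pi_+(\nabla_\nu+S)\omega=0\qquad\text{on }Y.
\end{equation}
Here $\nabla$ is a connection, $V$ and $S$ are endomorphisms, and $\Pi_\pm$ are
complementary projections.
We use the following standard consequences of the parametrix construction; see
\cite{Gr}, \cite[Chapter 1]{G2}, \cite{BG} and \cite[Chapters 1 and 3]{G3}.

\smallskip\noindent
(H1) If $P$ is a differential operator of order $p$, then $\Tr(Pe^{-tL})$ has an
asymptotic expansion in the powers $t^{(k-n-p)/2}$, $k\ge0$, as
$t\downarrow0$.
In a smooth family, the trace and the coefficients are continuous in the
parameters, and the remainder estimates are locally uniform.

\smallskip\noindent
(H2) For an endomorphism $\beta$ we have
$\Str(\beta e^{-tL})\sim\sum_{k\ge0}a_k(\beta,L)\,t^{(k-n)/2}$, where
\[
a_k(\beta,L)=\int_X\str(\beta\,\Theta_k)
+\sum_{m=0}^{k-1}\int_Y\str\big((\nabla_\nu^m\beta)\,\Theta_{k,m}\big),
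\]
and $\Theta_k=0$ for odd $k$.
The $\Theta_k$ and $\Theta_{k,m}$ are universal non-commutative polynomials,
homogeneous of weights $k$ and $k-1-m$.
The variables are the components of $V$, of the curvatures of $\nabla$ and
$\nabla^g$ (all of weight $2$), and of their covariant derivatives.
On $Y$ there are also $S$ and the second fundamental form (weight $1$), $\Pi_+$
(weight $0$), and their tangential covariant derivatives.
Each derivative adds $1$ to the weight.
\smallskip

For any superconnection $\A$, flat or not, let
$\Delta(\A)=\A\A^\dagger+\A^\dagger\A$ with the absolute boundary conditions
$\iota_\nu\omega=0$, $\iota_\nu\A\omega=0$.
Write $\A=\eps_i\nabla^0_i+\Xi$, where $\nabla^0$ is the product of $\nabla^g$
and a graded unitary connection on $\F$, and $\Xi\in\Omega^\bullet(X,\End\F)$.
Then
\begin{equation}\label{lap}
\begin{split}
\Delta(\A)=\Delta(\eps_i\nabla^0_i)
&-\big([\iota_i,\Xi]-[\eps_i,\Xi^\dagger]\big)\nabla^0_i\\
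&-\iota_i(\nabla^0_i\Xi)+\eps_i(\nabla^0_i\Xi^\dagger)+[\Xi,\Xi^\dagger].
\end{split}
\end{equation}
Put $\Pi_\pm=\frac12(1\mp c_n\hat c_n)$ and
$\ell_{ab}=g(\nabla^g_{e_a}\nu,e_b)$.
The first boundary condition is $\Pi_-\omega=0$.
Differentiating it along $Y$ gives
\begin{equation}\label{bc}
\iota_\nu\A\omega
=\Pi_+\big(\nabla^0_\nu+\ell_{ab}\eps_a\iota_b+[\iota_\nu,\Xi]\big)\omega.
\end{equation}
So $\Delta(\A)$ is an elliptic problem of the type \eqref{mixed}.
By Green's formula it is self-adjoint and non-negative.

Suppose $\A$ is flat.
The $L^2$-closure of $(\Omega^\bullet(X,\F),\A)$ is a Hilbert complex whose
Laplacian is a self-adjoint extension of $\Delta=\Delta(\A)$, and hence equals
it.
With elliptic regularity, this gives the Hodge decomposition and
$\ker\Delta\cong H^\bullet(X,\F,\A)$.
Let $Q$ be the orthogonal projection onto $\ker\Delta$, and let
$\eta=\eta_{\bar0}\otimes\eta_{\bar1}^{-1}\in\det H^\bullet(X,\F,\A)$ be the
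unit volume element.

\subsection{The graded zeta-function and the torsion}
Let $\A_{\bar k}$ be the restriction of a flat $\A$ to the forms of total parity
$k$.
For $\Re s$ large, put
\begin{equation}\label{Z}
Z(s,\A)=\sum_{k=0,1}(-1)^k\zeta(s,\A_{\bar k}^\dagger\A_{\bar k})
=\frac1{\Gamma(s+1)}\int_0^\infty t^s\Str(\A^\dagger\A\,e^{-t\Delta})\,dt,
\end{equation}
where the zeta-functions are sums over the positive eigenvalues.
By (H1), $Z$ extends meromorphically with at most simple poles.
Its residue at $0$ is the coefficient of $t^{-1}$ in
$\Str(\A^\dagger\A e^{-t\Delta})$.
Write $\Str'$ for the supertrace on $(\ker\Delta)^\perp$.
By (H2), $\Str'(\beta\Delta^{-s})$ is regular at $s=0$ for every endomorphism
$\beta$, with value $a_n(\beta,\Delta)-\Str(\beta Q)$.

\begin{lemma}\label{lem:graded}
Let $M$ be an even self-adjoint endomorphism commuting with $\Pi_\pm$ such that
$[M,\A]=\A$.
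Then $Z(s,\A)=-\Str'(M\Delta^{-s})$.
\end{lemma}

\begin{proof}
An eigenspace of $\Delta$ with positive eigenvalue is $U\oplus\A U$, where $U$
is the corresponding eigenspace of $\A^\dagger\A$.
Both summands are preserved by $M$, and $M\A=\A(M+1)$.
So the supertrace of $M$ on the eigenspace is $-\Str(1|_U)$.
\end{proof}

This applies to a flat connection with $M=N$, and to $v+\B$ and its rescalings
with $M=N+vv^\dagger$.

\begin{lemma}\label{lem:var}
Let $g_u$, $h_u$ and $G_u$ be smooth families of metrics and gauge
transformations, and identify the cohomologies of the operators
$G_u\A G_u^{-1}$ by means of $G_u$.
Put $\beta=\dot GG^{-1}$ and
\begin{equation}\label{alpha}
\alpha=h^{-1}\dot h-\tfrac12\dot g_{ij}c_i\hat c_j+\beta+\beta^\dagger.
\end{equation}
Then $\partial_uZ=s\Str'(\alpha\Delta^{-s})$ and
$\partial_u\log\eta=-\frac12\Str(\alpha Q)$.
\end{lemma}

\begin{proof}
After pulling back by $G_u$, the operator $\A$ is fixed and the scalar product
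$(\omega,\omega')_u=(G_u\omega,G_u\omega')_{g_u,h_u}$ varies.
Its derivative is $(\alpha\omega,\omega')_u$, with $\alpha$ the pull-back of
\eqref{alpha}.
The norms are equivalent, so the closure of $\A$, its kernel and its closed
image do not depend on $u$.
Let $K\colon\im\A_{\bar k}\to L^2_{\bar k}/\ker\A_{\bar k}$ be the inverse of
$\A_{\bar k}$.
It lies in a Schatten class, and
$\zeta(s,\A_{\bar k}^\dagger\A_{\bar k})=\Tr(K^\dagger K)^s$.

The derivative of the scalar product on $\im\A_{\bar k}$ is given by the
compression $\alpha'$ of $\alpha$ to this space.
On the quotient it is given by the compression $\alpha''$ to
$(\ker\A_{\bar k})^\perp$, because the derivative of the shortest representative
of a class lies in the kernel.
Hence $\partial_uK^\dagger=K^\dagger\alpha''-\alpha'K^\dagger$, and for
$\Re s$ large,
\[
\partial_u\Tr(K^\dagger K)^s
=s\Tr\big(\alpha''(KK^\dagger)^s\big)-s\Tr\big(\alpha'(K^\dagger K)^s\big).
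\]
The alternating sum over $k$ is the first formula.
Since $\|K\|$ is locally bounded in $u$, the positive spectrum of $\Delta$ stays
away from $0$.
So by (H1) the formula, integrated in $u$, continues meromorphically in $s$.
The argument with shortest representatives, applied to $\ker\A/\im\A$, gives the
second formula.
\end{proof}

The map $r^N$ is an isometry from the scalar product of $(r^{-2}g,h)$ to that of
$(g,h)$.
\emph{Thus replacing $g$ by $r^{-2}g$ is equivalent to replacing $\A$ by
$r\A_r$.}

\begin{theorem}\label{thm:reg}
For every flat superconnection on a compact manifold, $Z(s,\A)$ is holomorphic
at $s=0$, and $Z(0,\A)$ is independent of $g$ and $h$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:var}, the residue and the constant term of $Z$ at $0$ are
unchanged by changes of metrics and by gauge transformations.
By Lemma~\ref{lem:normal}, it suffices to show that the residue vanishes for
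$v+\B$ and when $v=0$.
The first case is covered by Lemma~\ref{lem:graded}.
In the second, the zeta-function for the metric $r^{-2}g$ is
$r^{-2s}Z(s,\A_r)$, so the residue of $Z(s,\A_r)$ is constant for $r>0$.
Now $\A_r$ is polynomial in $r$, and by (H1) the residue is continuous at $r=0$.
It vanishes there by Lemma~\ref{lem:graded}.
\end{proof}

We can now define the \emph{analytic torsion}
\[
\tau(X,\F,\A)=e^{-Z'(0,\A)/2}\,\eta\in\det H^\bullet(X,\F,\A).
\]
For closed $X$ this is the torsion of \cite{MW1,MW2}.
We write it as $\tau(X,\E,H)$ for the twisted de Rham complex.
For a flat connection it is the Ray-Singer torsion $\tau(X,\E)$, the unit vector
of the Ray-Singer metric.
Lemma~\ref{lem:var} gives at once

\begin{corollary}\label{cor:var}
In the situation of Lemma~\ref{lem:var},
$\partial_u\log\tau=-\frac12a_n(\alpha,\Delta)$.
\end{corollary}

\section{Cancellations in the heat coefficients}

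When $v\ne0$, the heat coefficients of $\A_r$ contain negative powers of $r$.
We show that these disappear from the supertraces that govern the torsion.
The same lemma will give the closed formula for $3$-form fluxes.

\subsection{The Gauss-Bonnet-Chern forms}\label{sect:GB}
Let $\xi_i,\hat\xi_i$ be anticommuting variables.
For a polynomial in those with index at most $d$, let $\Ber_d$ denote
$(-1)^d\pi^{-d/2}$ times the coefficient of
$\xi_1\hat\xi_1\cdots\xi_d\hat\xi_d$.
For a metric connection $\nabla^T$ on $TX$ with curvature $R=(\nabla^T)^2$, put
\[
\cR=-\tfrac18\,g(R(e_i,e_j)e_k,e_l)\,\xi_i\xi_j\hat\xi_k\hat\xi_l,\qquad
\sigma=\tfrac12\,g(\nabla^T_{e_a}\nu,e_b)\,\xi_a\hat\xi_b.
\]
Define $\cR^Y$ in the same way from the projection of $\nabla^T$ to $TY$.
The Gauss equation says that $\cR$ becomes $\cR^Y+\sigma^2$ on setting
$\xi_n=\hat\xi_n=0$.
With $\gamma(y)=(4\pi)^{-1/2}e^{-y^2/4}$, let
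\[
p(z)=\int_0^\infty\gamma(y)e^{yz}\,dy=\sum_{j\ge0}\frac{z^j}{2\Gamma(j/2+1)}.
\]

Chern \cite{Ch} attaches to a Euclidean bundle with a metric connection its
Euler form $e$ and, wherever a unit section is given, a form $e_\partial$ with
$de_\partial=-e$.
For $TX$ and the outward normal these are (cf.\ \cite[\S1]{BM1})
\[
e(\nabla^T)=\Ber_n(e^{-\cR})\vol_X,\qquad
e_\partial(\nabla^T)=\Ber_{n-1}\big(e^{-\cR^Y-\sigma^2}p(\sigma)\big)\vol_Y.
\]
They define the Gauss-Bonnet-Chern measure
\[
\mu_{\nabla^T}(f)=\int_Xf\,e(\nabla^T)+\int_Yf\,e_\partial(\nabla^T),
\]
of total mass $\chi(X)$.
We abbreviate $\mu_{\nabla^g}$ to $\mu_g$.

\subsection{The leading terms}
Let $\cA_q\subset\End(\Lambda T^*X\otimes\F)[r,r^{-1}]$ be spanned by the
elements
\[
r^jc_I\hat c_J\,\phi,\qquad\phi\in\End\F,\quad|I|+|J|-j\le q.
\]
Over $Y$, define $\cB_q$ in the same way, but without counting $c_n$ and
$\hat c_n$.
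Both filtrations are multiplicative, $\cA_q\subset\cB_q$, and
$\Pi_\pm\in\cB_0$.
The \emph{symbol} of an element of $\cA_q$ or $\cB_q$ is its class modulo
$\cA_{q-1}$ or $\cB_{q-1}$.
In symbols, the operators $c_i,\hat c_i$ that are counted become
$\xi_i,\hat\xi_i$.
By \eqref{top},
\begin{equation}\label{order}
\str\cA_q\subset r^{2n-q}\,\CO[r],\qquad
\str\cB_q\subset r^{2n-2-q}\,\CO[r],
\end{equation}
and the coefficient of the lowest allowed power of $r$ depends only on the part
of the symbol containing that power.

\begin{lemma}\label{lem:cancel}
Let $L$ be a problem of the type \eqref{mixed} on $\Lambda T^*X\otimes\F$, with
$\Pi_\pm=\frac12(1\mp c_n\hat c_n)$, whose data are Laurent polynomials in $r$.
Assume that, for some metric connection $\nabla^T$,
\begin{enumerate}
\item[(i)] $\nabla-\nabla^0$ takes values in the sum of $\cA_0$ and the scalar
span of the $c_ic_j$ and $\hat c_i\hat c_j$;
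\item[(ii)] $V\in\cA_4$ has symbol $\cR$, and $S\in\cA_2$ has symbol $\sigma$.
\end{enumerate}
Then $\Theta_k\in\cA_{2k}$ and $\Theta_{k,m}\in\cB_{2(k-1-m)}$.
The sums over $k$ of their symbols are, respectively,
\[
(4\pi)^{-n/2}e^{-\cR}\quad\text{and}\quad
(4\pi)^{-(n-1)/2}e^{-\cR^Y-\sigma^2}\big(p_m^+(\sigma)\Pi_++p_m^-\Pi_-\big),
\]
where the power series $p_m^+$ and the constants $p_m^-$ are universal, and
\[
p_0^+(z)-p_0^-=p(z),\qquad p_1^+(z)-p_1^-=\frac{p(z)-p(0)}{2z}.
\]
\end{lemma}

\begin{proof}
Commutators with $c_ic_j$ and $\hat c_i\hat c_j$ preserve each $\cA_q$.
By (i), covariant differentiation therefore preserves $\cA_q$, and the curvature
of $\nabla$ lies in $\cA_2$.
Moreover $\nabla_a\Pi_+\in\cB_1$.
Indeed, this holds for $\nabla^0$; commutators of $\Pi_+$ with $\cA_0$ lie in
$\cB_0$; and the only quadratic terms in (i) that do not commute with $\Pi_+$
are $c_bc_n$ and $\hat c_b\hat c_n$.

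So every variable of weight $w$ in (H2) has degree at most $2w$, where we use
$\cA$ in the interior and $\cB$ on $Y$.
The degree is less than $2w$ except for the undifferentiated $V$, $S$ and
$\Pi_+$.
This proves the first claim.
It also shows that the symbols come only from the monomials in $V$, $S$ and
$\Pi_+$.
Since the symbols of $V$ and $S$ are central, the sum of these monomials can be
read off from the flat half-space $\{x\ge0\}$ with constant scalars $V$ and $S$.

There, at $t=1$, the heat kernel on the diagonal is
$(4\pi)^{-(n-1)/2}e^{-V}$ times
\[
\gamma(0)+\Big(\gamma(2x)+2S\int_0^\infty e^{Sy}\gamma(2x+y)\,dy\Big)\Pi_+
-\gamma(2x)\,\Pi_-,
\]
by the method of images.
The first term gives the interior symbol.
The integrals of the other two against $x^m\,dx/m!$ give $p_m^+(S)$ and
$p_m^-$.
After a change of variables, their differences for $m=0,1$ are
\[
\int_0^\infty\gamma(y)e^{Sy}\,dy\qquad\text{and}\qquad
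\int_0^\infty\gamma(y)\,\frac{e^{Sy}-1}{2S}\,dy.
\]
Finally, the symbol of $V$ in $\cB_4$ is $\cR^Y+\sigma^2$.
\end{proof}

By \eqref{top} and \eqref{order}, for $L$ as in the lemma and any even section
$\phi$ of $\End\F$,
\begin{equation}\label{index}
a_n(\phi,L)\in\mu_{\nabla^T}(\str\phi)+r\,\CO[r].
\end{equation}

\subsection{Rescaled superconnections}

\begin{proposition}\label{prop:poly}
Let $\A$ be a superconnection, not necessarily flat.
Let $\phi\in\Omega^0(X,\End\F)$ and $\beta\in\Omega^{>0}(X,\End\F)$ be even, and
put $\beta_r=r^N\beta r^{-N}$.
\begin{enumerate}
\item[(a)] $a_n(\phi+\beta_r+\beta_r^\dagger,\Delta(\A_r))$ is a polynomial in
$r$ with constant term $\mu_g(\str\phi)$.
\item[(b)] If $k=n$, or if $k<n$ and $\rk\F^{\bar0}=\rk\F^{\bar1}$, then
\[
a_k(N+\phi,\Delta(\A_r))\in r^{2n-2k}\,\CO[r^2].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\A_r=\eps_i\nabla^0_i+\Xi$.
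The $p$-form part of $\Xi$ carries the factor $r^{p-1}$.
Hence $\Xi,\Xi^\dagger\in\cA_1$ and
$[\iota_i,\Xi],[\eps_i,\Xi^\dagger]\in\cA_0$.
By the Weitzenb\"ock formula, the potential of $\Delta(\eps_i\nabla^0_i)$ has
symbol $\cR$, formed with $\nabla^g$.
Also $\ell_{ab}\eps_a\iota_b=\frac12\ell_{aa}+\frac12\ell_{ab}c_a\hat c_b$.
So \eqref{lap} and \eqref{bc} show that Lemma~\ref{lem:cancel} applies to
$\Delta(\A_r)$ with $\nabla^T=\nabla^g$.
Note that the symbols of the heat coefficients do not contain $r$ and act as the
identity on $\F$.

(a) The elements $\beta_r$ and $\beta_r^\dagger$ lie in $\cA_0$, and their
symbols contain only positive powers of $r$.
By \eqref{order}, they contribute a polynomial without constant term.
Now use \eqref{index}.

(b) Since $N+\phi\in\cA_2$, \eqref{order} gives
$a_k\in r^{2n-2k-2}\,\CO[r]$, and the terms with $m\ge1$ do not affect the
lowest coefficient.
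The symbols of $(N+\phi)\Theta_k$ and $(N+\phi)\Theta_{k,0}$ contain no $r$.
So that coefficient vanishes unless $k=n-1$, when it is a multiple of
$\rk\F^{\bar0}-\rk\F^{\bar1}$.
Finally, conjugation by the parity of the form degree sends $\A_r$ to
$-\A_{-r}$ and fixes $N+\phi$.
Hence $a_k$ is even in $r$.
\end{proof}

\section{Comparison with the Ray-Singer and Milnor torsions}

Throughout this section $\A$ is flat.
We extract a finite part from the torsion as the volume tends to infinity, and
then compute it.

\subsection{The large volume limit}
By Proposition~\ref{prop:poly}(b), we may define
\begin{equation}\label{W}
a_n(N,\Delta(\A_r))=\sum_{j\ge0}w_jr^{2j},\qquad
W=W(\A,g,h)=-\sum_{j\ge1}\frac{w_j}{2j}.
\end{equation}
The sums are finite.
By (H2), the real number $W$ is the sum of integrals over $X$ and $Y$ of
universal local expressions in $\A$, $g$ and $h$.
Replacing $g$ by $r^{-2}g$ multiplies $w_j$ by $r^{2j}$.

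Let $\tau_r\in\det H^\bullet(X,\F,\A)$ be the torsion for the metrics
$(r^{-2}g,h)$.
Corollary~\ref{cor:var}, with $u=\log r$ and $\alpha=2N$, gives
\[
r\,\partial_r\log\tau_r=-a_n(N,r^2\Delta(\A_r))=-\sum_{j\ge0}w_jr^{2j}.
\]
Integrating, we obtain
\begin{equation}\label{limit}
\tau_r=r^{-w_0}(1+o(1))\,\tau_\infty\quad(r\to0),\qquad
\tau_\infty:=e^{-W}\tau(X,\F,\A).
\end{equation}
Any asymptotic formula $\tau_r=r^a(1+o(1))\tau'$ with $a\in\RE$ therefore forces
$\tau'=\tau_\infty$.

\begin{lemma}\label{lem:inf-var}
In the situation of Lemma~\ref{lem:var}, with $g$ fixed,
\[
\partial_u\log\tau_\infty=-\tfrac12\,\mu_g\big(\str(h^{-1}\dot h)\big).
\]
In particular, $\tau_\infty$ is invariant under gauge transformations.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:var} for the metric $r^{-2}g$ and conjugate by $r^N$.
This gives
\[
\partial_u\log\tau_r=-\tfrac12a_n\big(h^{-1}\dot h+\beta_r+\beta_r^\dagger,\,
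\Delta((G_u\A G_u^{-1})_r)\big).
\]
By Proposition~\ref{prop:poly}(a), this is
$-\frac12\mu_g(\str(h^{-1}\dot h))+O(r)$, locally uniformly in $u$.
Integrate in $u$, let $r\to0$, and compare with \eqref{limit}.
\end{proof}

\subsection{The two summands of the normal form}

\begin{lemma}\label{lem:cone}
For the superconnection $\A=v+\B$ on $\cC$ given by \eqref{cone}, we have
$\tau_\infty=1$.
\end{lemma}

\begin{proof}
We have $\A_r=r^{-1}v+\B_r$, with $[v,v^\dagger]=1$, $[v^\dagger,\B_r]=0$ and
$[\iota_\nu,v]=0$.
Hence $r^2\Delta(\A_r)=1+r^2L_r$, including the boundary conditions, where
$L_r=\Delta(\B_r)\ge0$.
In particular the complex is acyclic.
The family $L_r$ is polynomial in $r$.
With $M=N+vv^\dagger$, write
\[
\Str(Me^{-tL_r})=\sum_{k=0}^na_k(M,L_r)\,t^{(k-n)/2}+\rho_r(t).
\]
Then $|\rho_r(t)|\le Ct^{1/2}$ for all $t>0$ and $0\le r\le1$.
This follows from (H1) for $t\le1$, and from $L_r\ge0$ for $t\ge1$.
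By Lemma~\ref{lem:graded}, the zeta-function of $r\A_r$ is
\[
-\sum_{k=0}^nr^{k-n}a_k(M,L_r)\,\frac{\Gamma(s+\frac{k-n}2)}{\Gamma(s)}
-\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t}\rho_r(r^2t)\,dt.
\]
Differentiate at $s=0$.
The term $k=n$ is constant in $s$.
For $k<n$, Proposition~\ref{prop:poly}(b) applies to $\B$, as
$\rk\cC^{\bar0}=\rk\cC^{\bar1}$, and gives $r^{k-n}a_k(M,L_r)=O(r^{n-k})$.
The integral contributes $O(r)$.
Thus $\tau_r\to1$.
\end{proof}

The next proof follows the method of \cite{Mi1} and \cite[\S4]{Mi2}.

\begin{lemma}\label{lem:min}
If $v=0$, then $\tau_\infty=\kappa(\tau(X,\E))$.
\end{lemma}

\begin{proof}
Here $\F=\E$ and $\A=\nabla^\E+\Psi$, where $\Psi$ raises the degree by at least
$2$.
Let $\cK=\ker\Delta(\nabla^\E)$, with projection $Q_0$ and unit volume element
$\eta^0$.
Let $\Lambda$ be the Green operator followed by $(\nabla^\E)^\dagger$.
It lowers the degree by $1$, and $1-Q_0=[\nabla^\E,\Lambda]$.
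By the perturbation lemma \cite{Cr}, the finite sums
\[
I=(1+\Lambda\Psi)^{-1}|_\cK,\qquad\delta=Q_0\Psi I
\]
satisfy $\delta^2=0$ and $\A I=I\delta$.
The map $\delta$ raises the degree by at least $2$, and $I$ is the inclusion
plus terms that raise the degree.
So $I$ is a filtered chain map inducing the Hodge isomorphism on $E_2$.
By \S\ref{sect:normal}, $\kappa$ is the Knudsen-Mumford isomorphism of
$(\cK,\delta)$ followed by the map induced by $I$.

The operators $D_r=\A_r+\A_r^\dagger$ are self-adjoint on the fixed domain
$\{\omega\in H^1:\iota_\nu\omega=0\}$, and $D_r-D_0$ is bounded, of norm $O(r)$.
Fix $\epsilon>0$ such that $0$ is the only possible eigenvalue of $D_0$ in
$[-2\epsilon,2\epsilon]$.
The spectral projection $Q_r$ of $D_r$ for $[-\epsilon,\epsilon]$ converges to
$Q_0$ in norm.
Its image $C_r$ is a finite-dimensional subcomplex for $r\A_r$, and $Q_r$
induces the identity on cohomology.
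Let $\eta^r$ be the unit volume element of $C_r$.
Since $r^NIr^{-N}$ tends to the inclusion of $\cK$, the chain map
\[
Q_rr^NI=(Q_rr^NIr^{-N})\,r^N\colon(\cK,\delta)\to(C_r,r\A_r)
\]
is an isomorphism for small $r$.
It sends $\eta^0$ to $r^{\Str(NQ_0)}(1+o(1))\,\eta^r$.

The torsion of $C_r$ is the Knudsen-Mumford image of $\eta^r$.
Hence, if $Z_r(s)$ is the part of $Z(s,\A_r)$ coming from $C_r^\perp$,
\begin{equation}\label{split}
\tau_r=r^{Z_r(0)}\,e^{-Z_r'(0)/2}\;r^{-\Str(NQ_0)}(1+o(1))\,\kappa(\eta^0).
\end{equation}
The function $Z_r$ is given by \eqref{Z} with $1-Q_r$ inserted in the
supertrace.
This supertrace has a uniform expansion for small $t$ by (H1), decays
exponentially and uniformly for large $t$, and is continuous at $r=0$.
So $Z_r(0)\to Z(0,\nabla^\E)$ and $Z'_r(0)\to Z'(0,\nabla^\E)$.
By Theorem~\ref{thm:reg}, $Z(0,\A_r)=Z(0,\A)$ for $r>0$, and $Z_r(0)$ differs
from this number by an integer.
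Hence $Z_r(0)$ is constant for small $r$, and \eqref{split} proves the lemma.
\end{proof}

\subsection{The comparison theorem}
The three preceding lemmas give our main result.

\begin{theorem}[comparison with the Ray-Singer torsion]\label{thm:main}
Let $(X,g)$ be a compact Riemannian manifold of any dimension, with or without
boundary.
Let $\A$ be a flat superconnection on a graded Hermitian bundle $(\F,h)$, and
let $\E$ be the flat cohomology bundle of $v=\A_{[0]}$ with the induced metric.
Then
\[
\log\frac{\tau(X,\F,\A)}{\kappa(\tau(X,\E))}=\mu_g(\log\tau(v))+W(\A,g,h),
\]
where $W$ is the local term \eqref{W}.
In particular, $\tau(X,\E,H)=e^W\kappa(\tau(X,\E))$ for every flat bundle $\E$
and every flux $H$.
\end{theorem}

\begin{proof}
We must show that $\tau_\infty=e^{\mu_g(\log\tau(v))}\kappa(\tau(X,\E))$.
Deform $h$ to an adapted metric, changing it only on $\im v$.
The metric on $\E$ stays fixed, and
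$\partial_u\log\tau(v)=-\frac12\str(h^{-1}\dot h)$.
By Lemma~\ref{lem:inf-var}, the two sides vary in the same way.
So we may assume that $h$ is adapted and $\tau(v)=1$.

Both $\tau_\infty$ and $\kappa$ are compatible with gauge transformations.
By Lemma~\ref{lem:normal}, we may then assume that $\A=\A^\E\oplus(v+\B)$.
The element $\tau_\infty$ is multiplicative under orthogonal sums, and the
spectral sequence of $v+\B$ vanishes from $E_1$ on.
The claim now follows from Lemmas~\ref{lem:cone} and \ref{lem:min}.
\end{proof}

If $X$ is closed and $n$ is odd, then $\mu_g=0$ and $W=0$.
This is Mickler's theorem, without the assumption of orientability.

In general, Theorem~\ref{thm:main} reduces the comparison with combinatorial
torsion to \cite{BZ,BM2}.
We spell out the result for closed $X$.
Choose a Morse function $f$ and a gradient field of $f$, for an auxiliary
metric, that satisfies the Smale condition.
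Let $\tau_f(X,\E)$ be the Milnor torsion.
It is the image in $\det H^\bullet(X,\E)$ of the unit volume element of the
Thom-Smale complex.
Let $\psi_f(\nabla^T)$ be the pull-back of the Mathai-Quillen current by the
gradient field, so that
\begin{equation}\label{MQ}
d\psi_f(\nabla^T)=e(\nabla^T)-\sum_{df(x)=0}(-1)^{\ind x}\delta_x.
\end{equation}
Put $\theta(\E,h)=d\log\|s\|^2$, where $s$ is a local flat section of $\det\E$.
The Bismut-Zhang theorem \cite[Theorem 0.2]{BZ} states that
\begin{equation}\label{BZ}
\log\frac{\tau(X,\E)}{\tau_f(X,\E)}
=\frac12\int_X\theta(\E,h)\wedge\psi_f(\nabla^g).
\end{equation}

The isomorphism $\det\F\cong\det\E$ multiplies norms by $\tau(v)$.
Using the metric of $\det\F$ in place of that of $\det\E$, we are led to define
\begin{gather*}
\theta(\F,h)=\theta(\E,h)-2\,d\log\tau(v),\\
\tau_f(X,\F,\A)=\prod_{df(x)=0}\tau(v)(x)^{(-1)^{\ind x}}\,
\kappa(\tau_f(X,\E)).
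\end{gather*}

\begin{corollary}[Bismut-Zhang theorem for flat superconnections]\label{cor:BZ}
If $X$ is closed, then
\[
\log\frac{\tau(X,\F,\A)}{\tau_f(X,\F,\A)}
=\frac12\int_X\theta(\F,h)\wedge\psi_f(\nabla^g)+W(\A,g,h).
\]
\end{corollary}

\begin{proof}
Add \eqref{BZ} to Theorem~\ref{thm:main}, and pair \eqref{MQ} with
$\log\tau(v)$.
\end{proof}

\section{Calculations of the local term}

\subsection{The local term when the flux is a $3$-form}
Let $\E$ be a flat bundle with an arbitrary Hermitian metric $h$, and let $H$ be
a closed $3$-form.
Define the metric connection $\nabla^H$ by
\[
g(\nabla^H_{e_i}e_j,e_k)=g(\nabla^g_{e_i}e_j,e_k)-\tfrac12H_{ijk}.
\]
The connections $\nabla^{uH}$, $0\le u\le1$, form a connection $\tilde\nabla$ on
the pull-back of $TX$ to $[0,1]\times X$.
For a closed $1$-form $\theta$ on $X$, put
\[
\CS_H(\theta)=\int_{[0,1]\times X}\theta\wedge e(\tilde\nabla)
+\int_{[0,1]\times Y}\theta\wedge e_\partial(\tilde\nabla).
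\]
Since $de_\partial=-e$, Stokes' theorem gives
\begin{equation}\label{CS}
\CS_H(d\varphi)=\mu_{\nabla^H}(\varphi)-\mu_g(\varphi),\qquad
\varphi\in C^\infty(X).
\end{equation}
For a metric connection $\nabla^T$, in the notation of \S\ref{sect:GB}, put
\[
b(\nabla^T)=\frac12\int_0^1\Ber_{n-1}\Big(e^{-\cR^Y-u^2\sigma^2}
\big(p(u\sigma)-p(0)\big)\Big)\frac{du}u\;\vol_Y.
\]
For $\nabla^g$ this is, up to normalization, the form $B$ of \cite{BM1}.

\begin{lemma}\label{lem:lich}
The operator $\Delta(\nabla^\E+H\wedge\cdot\,)$, with no rescaling, satisfies
the hypotheses of Lemma~\ref{lem:cancel} with $\nabla^T=\nabla^H$.
\end{lemma}

\begin{proof}
Let $\varpi=h^{-1}\nabla^\E h$, and form $\nabla^0$ with the unitary connection
$\nabla^\E+\frac12\varpi$.
Substituting $\eps_i=\frac12(\hat c_i+c_i)$ and
$\iota_i=\frac12(\hat c_i-c_i)$, we find
$\A+\A^\dagger=D-\frac12\hat c_i\varpi_i$, where
\begin{equation}\label{dirac}
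D=c_i\nabla^1_i+\tfrac1{24}H_{ijk}c_ic_jc_k,\qquad
\nabla^1_i=\nabla^0_i+\tfrac18H_{ijk}\hat c_j\hat c_k.
\end{equation}
On $\Lambda T^*X$, the connection form of $\nabla^g$ is
$\frac14g(\nabla^ge_j,e_k)(c_jc_k-\hat c_j\hat c_k)$.
So $\nabla^1$ is a Clifford connection for the $c_i$.
Its twisting curvature is
\[
F=-\tfrac14\,g(R^He_k,e_l)\,\hat c_k\hat c_l
+(\nabla^\E+\tfrac12\varpi)^2,
\]
where $R^H$ is the curvature of $\nabla^H$.
Since $dH=0$, Bismut's Lichnerowicz formula \cite{Bi} reads
\[
D^2=-\tr\nabla^2+\tfrac14\mathrm{scal}_g+\tfrac12c_ic_jF_{ij}-\tfrac18|H|^2,
\qquad\nabla_i=\nabla^1_i+\tfrac18H_{ijk}c_jc_k.
\]
The endomorphism $\hat c_i\varpi_i$ anticommutes with every $c_j$, so it changes
$D^2$ only by an endomorphism in $\cA_2$.
This proves (i) and the condition on $V$.
By \eqref{bc}, we may take
\begin{align*}
S&=\ell_{ab}\eps_a\iota_b+\tfrac12H_{nab}\eps_a\eps_b-\tfrac12\varpi_n
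-\tfrac18H_{nab}(c_ac_b+\hat c_a\hat c_b)\\
&=\tfrac12\big(\ell_{ab}+\tfrac12H_{nab}\big)c_a\hat c_b
+\tfrac12\ell_{aa}-\tfrac12\varpi_n.
\end{align*}
As $\ell_{ab}+\frac12H_{nab}=g(\nabla^H_{e_a}\nu,e_b)$, the symbol of $S$ is
$\sigma$.
\end{proof}

A direct evaluation of $W$ would require terms below the symbols computed in
Lemma~\ref{lem:cancel}.
We avoid them by using only deformations for which the symbols suffice.

\begin{lemma}\label{lem:triv}
For the trivial Hermitian line bundle,
$W=\int_Y\big(b(\nabla^H)-b(\nabla^g)\big)$.
\end{lemma}

\begin{proof}
We first note that, pointwise,
\begin{equation}\label{van}
\str(c_i\hat c_j\Theta_n)=0\qquad\text{for all }i,j.
\end{equation}
For odd $n$ we have $\Theta_n=0$.
For even $n$, the locally defined even operator $J=c_1\cdots c_n$ anticommutes
with each $c_i$ and commutes with each $\hat c_j$.
By \eqref{dirac} it anticommutes with $D$, so it commutes with $\Theta_n$.
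Conjugating by $J$ proves \eqref{van}.

Let $x$ be the distance to $Y$.
Suppose first that, near $Y$, the metric is a product and $H$ is pulled back
from $Y$.
There the Laplacian is $-\partial_x^2+\Delta_Y$, where $\Delta_Y$ is the twisted
Laplacian of $Y$.
Tangential forms satisfy Neumann conditions and normal forms satisfy Dirichlet
conditions.
The boundary contribution to $\Str(Ne^{-t\Delta})$ is therefore
\[
\tfrac14\Str\big((N_Y-\tfrac12)e^{-t\Delta_Y}\big)
+\tfrac14\Str\big((N_Y+\tfrac12)e^{-t\Delta_Y}\big)
=\tfrac12\Str(N_Ye^{-t\Delta_Y}).
\]
By \eqref{van} for $X$ and for $Y$, we get $a_n(N,\Delta)=0$.
The same holds for the flux $r^2H$, so $W=0$ in this case, which includes
$Y=\emptyset$.

In general $g=dx^2+g_x$ near $Y$.
Choose a metric $g^0$ on $X$ that equals $dx^2+g_0$ near $Y$, and a $2$-form $B$
that equals $\int_0^x\iota_{\partial_x}H$ near $Y$.
Put
\[
g^u=(1-u)g^0+ug,\qquad H^u=H-(1-u)\,dB.
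\]
The pair $(g^0,H^0)$ is of the product type just considered.
The operators $d+H^u\wedge\cdot$ are conjugate under the gauge transformations
$e^{-uB}$, and \eqref{alpha} becomes
\[
\alpha=-\tfrac12(g-g^0+B)_{ij}\,c_i\hat c_j,
\]
in a frame orthonormal for $g^u$.
Along the deformation, $\cR^Y$ is constant and $\sigma$ is replaced by
$u\sigma$.
On $Y$ we have $\alpha=0$ and
$\partial_x(g-g^0+B)_{ab}=2\ell_{ab}+H_{nab}$, so $\nabla_\nu\alpha$ has symbol
$-2\sigma$.

Now compute $a_n(\alpha,\Delta)$ from (H2).
The interior term vanishes by \eqref{van}, and the term $m=0$ vanishes because
$\alpha|_Y=0$.
For $m\ge2$ we have $(\nabla_\nu^m\alpha)\Theta_{n,m}\in\cB_{2n-4}$.
This element does not contain $r$, so its supertrace is zero by \eqref{order}.
Only $m=1$ remains, and Lemma~\ref{lem:cancel} and Corollary~\ref{cor:var} give
\[
\partial_u\log\tau=\int_Y\Ber_{n-1}\Big(e^{-\cR^Y-u^2\sigma^2}\,
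\frac{p(u\sigma)-p(0)}{2u}\Big)\vol_Y.
\]
Thus the logarithm of the twisted torsion increases by $\int_Yb(\nabla^H)$ from
$u=0$ to $u=1$.
Taking $H=0$, that of the untwisted torsion increases by $\int_Yb(\nabla^g)$.
Subtract, and apply Theorem~\ref{thm:main} at both ends.
\end{proof}

\begin{theorem}[closed formula for a $3$-form flux]\label{thm:three}
Let $(X,g)$ be a compact Riemannian manifold with boundary $Y$, possibly empty.
Let $\E$ be a flat bundle with any Hermitian metric $h$, and let $H$ be a real
closed $3$-form.
Then
\[
\log\frac{\tau(X,\E,H)}{\kappa(\tau(X,\E))}
=-\frac12\CS_H(\theta(\E,h))+\rk\E\int_Y\big(b(\nabla^H)-b(\nabla^g)\big).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the left-hand side is the local term $W(g,h)$.
Let $W_0(g)$ be the local term for the trivial line bundle.
In view of Lemma~\ref{lem:triv}, we must prove the vanishing of
\[
\Phi(g,h)=W(g,h)+\tfrac12\CS_H(\theta(\E,h))-\rk\E\cdot W_0(g).
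\]

First vary $h$, and put $\varphi=\tr(h^{-1}\dot h)$, so that
$\dot\theta=d\varphi$.
By Corollary~\ref{cor:var}, Lemma~\ref{lem:lich} and \eqref{index},
\[
\partial_uW=-\tfrac12\big(\mu_{\nabla^H}(\varphi)-\mu_g(\varphi)\big).
\]
So \eqref{CS} shows that $\Phi$ does not depend on $h$.

Next, $\Phi$ is a sum of integrals over $X$ and $Y$ of local densities.
These vanish on any open set where $h$ is flat, since there $\theta=0$ and $\E$
is locally a sum of trivial Hermitian line bundles.
Suppose $g$ and $g'$ agree outside a compact subset of a ball or half-ball, and
choose $h$ flat near this subset.
The densities for $g$ and $g'$ then agree everywhere, so
$\Phi(g,h)=\Phi(g',h)$.
By a partition of unity, any two metrics are joined by finitely many such steps.
Hence $\Phi$ is a constant.

Finally, replace $g$ by $r^{-2}g$.
This multiplies each $w_j$ by $r^{2j}$ and replaces $\nabla^H$ by
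$\nabla^{r^2H}$.
All three terms of $\Phi$ tend to $0$ as $r\to0$, so $\Phi=0$.
\end{proof}

\begin{corollary}\label{cor:closed}
If $X$ is closed and $H$ is a closed $3$-form, then
\[
\log\frac{\tau(X,\E,H)}{\kappa(\tau_f(X,\E))}
=\frac12\int_X\theta(\E,h)\wedge\psi_f(\nabla^H).
\]
If $h$ induces a flat metric on $\det\E$, then
$\tau(X,\E,H)=\kappa(\tau_f(X,\E))$ in every dimension.
In that case the torsion depends neither on $g$ nor on the $3$-form representing
$[H]$, under the identifications $e^B$.
\end{corollary}

\begin{proof}
Apply Stokes' theorem to $\theta\wedge\psi_f(\tilde\nabla)$ on $[0,1]\times X$.
The segments over the critical points do not contribute, since $\theta$
restricts to zero on them.
This gives
$\int_X\theta\wedge(\psi_f(\nabla^H)-\psi_f(\nabla^g))=-\CS_H(\theta)$.
Now add \eqref{BZ} to Theorem~\ref{thm:three}.
\end{proof}

The next formula extends the $3$-dimensional case of
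\cite[Proposition 5.1]{MW1} to manifolds with boundary.

\begin{corollary}
If $\dim X=3$, then for every flat Hermitian bundle $\E$,
\[
\tau(X,\E,H)=\exp\Big(\frac{\rk\E}{64\pi}\int_Y|H|^2\vol_Y\Big)\,
\kappa(\tau(X,\E)).
\]
\end{corollary}

\begin{proof}
In rank $3$ we have $e=0$, and $e_\partial$ is half the Euler form of the
projected connection on $TY$.
That connection does not depend on $H$, so $\CS_H=0$.
Moreover
\[
b(\nabla^H)=\tfrac18\Ber_2(\sigma^2)\vol_Y
=\tfrac1{16\pi}\det\big(\ell_{ab}+\tfrac12H_{nab}\big)\vol_Y,
\]
and this determinant equals $\det(\ell_{ab})+\frac14|H|^2$.
\end{proof}

\subsection{Non-vanishing of the local term on closed manifolds}
For superconnections, $W$ is already non-zero on closed surfaces.

\begin{proposition}
If $X$ is a closed surface and $\A_{[2]}=\eps_1\eps_2\,\phi$, then
\[
W=-\frac1{8\pi}\int_X\str(\phi^\dagger\phi)\vol_X.
\]
\end{proposition}

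\begin{proof}
We have $\Theta_2=\frac1{4\pi}(\frac16\mathrm{scal}_g-V)$.
By \eqref{lap}, the highest power of $r$ in the potential of $\Delta(\A_r)$ is
$r^2$, with coefficient
\[
V_2=[\A_{[2]},\A_{[2]}^\dagger]
-\tfrac14\big((1+N)\phi\phi^\dagger+(1-N)\phi^\dagger\phi\big).
\]
Since $\phi$ is odd, $\str(\phi\phi^\dagger)=-\str(\phi^\dagger\phi)$.
The two terms of $V_2$ then give
$\str(NV_2)=(-2+1)\str(\phi^\dagger\phi)$.
Hence $w_1=\frac1{4\pi}\int_X\str(\phi^\dagger\phi)\vol_X$, and $W=-w_1/2$.
\end{proof}

For twisted de Rham complexes with unitary coefficients on a closed manifold,
$W$ vanishes if $n$ is odd.
It also vanishes if $n\le4$, by Theorem~\ref{thm:three}, as every flux is then a
$3$-form.
These are the only such dimensions.

\begin{theorem}[failure of invariance in even dimensions]\label{thm:sharp}
Let $n=2m\ge6$, let $X=\RE^n/2\pi\ZA^n$ with the flat metric, and let $\E$ be
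the trivial line bundle.
There is an exact real flux $H$ with $\tau(X,\E,H)\ne\kappa(\tau(X,\E))$.
The torsion depends both on the representative of $[H]$ and on the Riemannian
metric.
\end{theorem}

\begin{proof}
Put $\omega_1=dx_3\wedge dx_4$, $\omega_2=dx_5\wedge\dots\wedge dx_n$ and
$\omega=\omega_1\wedge\omega_2$.
Take $H=dB$, where
\[
B=u_1\cos x_1\,\omega_1+u_2\cos x_2\,\omega+u_3\cos x_1\cos x_2\,\omega_2,
\qquad u_1,u_2,u_3\in\RE.
\]
Then $W$ is a polynomial in $u_1,u_2,u_3$, and we compute its coefficient of
$u_1u_2u_3$.
Let $\beta$ be multiplication by $\cos x_1\cos x_2\,\omega_2$.
By Theorem~\ref{thm:main} and Corollary~\ref{cor:var},
$\partial W/\partial u_3=a_n(\beta,\Delta)$.
On a closed manifold the heat expansion may be differentiated in parameters
\cite[\S2.7]{BGV}.
So we need the constant term in $t$ of the $u_1u_2$-coefficient of
$\Str(\beta e^{-t\Delta})$ at $u_3=0$.

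Expand this by Duhamel's formula, using \eqref{lap} with
$\Xi=H\wedge\cdot\,$.
A word in the letters $\eps_i,\iota_i$ has zero supertrace unless all $2n$
letters occur.
The operator $\beta$ supplies $n-4$ letters.
The $u_1u_2$-term of $\Delta$ supplies $n+2$, which is too few.
The terms linear in $u_1$ and in $u_2$ supply at most $4$ and $n$ letters.
The only pair of them that completes $\beta$ to all $2n$ letters is
\[
\cos x_1\,\iota_1\eps_1\,\omega_1\qquad\text{and}\qquad
-\cos x_2\,\eps_2\iota_2\,\omega^\dagger.
\]
In either order, the resulting word has supertrace $1$.

The remaining scalar trace factors over the circles.
On one circle, by Poisson summation, $\Tr e^{t\partial^2}=(\pi/t)^{1/2}$ and
\[
\Tr\big(\cos x\,e^{ts\partial^2}\cos x\,e^{t(1-s)\partial^2}\big)
=\tfrac12(\pi/t)^{1/2}e^{-ts(1-s)}
\]
up to $O(t^\infty)$, uniformly for $0\le s\le1$.
Let $\Sigma=\{s,s'\ge0,\ s+s'\le1\}$ and $q=s(1-s)+s'(1-s')$.
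Adding the two orders, the $u_1u_2$-coefficient is
\[
\tfrac12\,t^2(\pi/t)^m\int_\Sigma e^{-tq}\,ds\,ds'+O(t^\infty).
\]
Its constant term is
\[
\frac{(-\pi)^m}{2\,(m-2)!}\int_\Sigma q^{m-2}\,ds\,ds'\ne0.
\]

Hence $W\ne0$ for generic $u_1,u_2,u_3$, whereas $W=0$ for the cohomologous
flux $0$.
For such $H$, the local term for the metric $r^{-2}g$ is non-zero at $r=1$ and
tends to $0$ as $r\to0$.
On the other hand, $\tau(X,\E)$ is independent of $g$ by \eqref{BZ}.
So $\tau(X,\E,H)$ depends on the metric.
\end{proof}

In this example $\theta=0$.
Therefore no choice of connection on $TX$ extends Corollary~\ref{cor:closed} to
all fluxes, and the term $W$ in Corollary~\ref{cor:BZ} cannot be omitted.

\end{document}
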